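\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wR}{\widehat R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\title[Formal isomonodromic deformations]{The convergence problem for formal isomonodromic deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

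\begin{document}

\begin{abstract}
We prove that every formal Laurent flat section of the non-abelian Gauss--Manin connection converges. The result holds for connections with regular singularities on an arbitrary degenerating family of smooth quasi-projective varieties, with no condition on the rank, the exponents, the monodromy or the type of degeneration. The main step is a global Turrittin decomposition for varieties over $\C((t))$. As a consequence, formal flat sections are classified by the local systems that are fixed by the monodromy of the family.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The cohomology of a family of algebraic varieties satisfies a linear differential equation, the Gauss--Manin connection. The regularity theorem (see Katz \cite{Katz} and Deligne \cite{Deligne}) says that this equation has regular singularities. In particular, every solution given by a formal Laurent series at a degenerate fiber converges.

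If cohomology classes are replaced by flat connections on the fibers, one obtains the {\em non-abelian Gauss--Manin connection} \cite{Simpson1,Simpson2}. It is a nonlinear equation, whose solutions are the isomonodromic deformations. Its classical instances are the sixth Painlev\'e equation, the Garnier systems, and the Schlesinger system
\begin{equation}\label{schl}
dA_i=\sum_{j\neq i}[A_j,A_i]\,d\log(a_i-a_j),\qquad 1\le i\le m.
\end{equation}
The regularity theorem suggests the following question.

\smallskip
\noindent{\bf Convergence problem.} {\em Given a family of smooth varieties degenerating at $t=0$, does every isomonodromic deformation of a regular singular connection that is given by formal Laurent series in $t$ converge?}
\smallskip

In this paper we show that the answer is always positive, and we classify all such formal deformations.

The difficulty is already visible in \eqref{schl}. If the $A_i$ are formal Taylor series in $t$, then \eqref{schl} is a system of Briot--Bouquet type and convergence is classical. If they have poles, the substitution that removes the poles makes the quadratic terms more singular. One arrives at a system $t^p y'=F(t,y)$ with $p>1$, and formal solutions of such systems usually diverge. Being an isomonodromy equation does not by itself prevent this. The first Painlev\'e equation governs the deformations of a connection with an irregular pole, and its formal solutions at infinity diverge \cite{JK}.

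\subsection{Historical background of the convergence problem}
Convergent expansions of solutions of \eqref{schl} near a collision of poles were constructed by Sato, Miwa and Jimbo \cite{SMJ} and by Jimbo \cite{Jimbo}, under restrictions on the exponents. For the sixth Painlev\'e equation much more is known. We refer to Guzzetti \cite{Guzzetti} for the tables of critical behaviors and to Kaneko \cite{Kaneko} for the meromorphic solutions. Iwasaki \cite{Iwasaki} proved that a solution with finitely many branches at a fixed singular point is given by a convergent Puiseux series. Further expansions were obtained by Vyugin \cite{Vyugin} for the Schlesinger system, and by Tang and Xu \cite{TX} for a related family of isomonodromy equations.

If one starts instead from a formal solution, there are general sufficient conditions for convergence. Malgrange \cite{Malgrange} gave one for ordinary differential equations, and Gontsov and Goryuchkina \cite{GG} gave others for Pfaffian systems. These conditions have to be checked on the equation or on the given solution. We are not aware of an earlier result that covers all formal Laurent solutions of \eqref{schl} in arbitrary rank, or those attached to a general family of varieties.

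On the geometric side, Simpson \cite{Simpson2} formulated regularity of the non-abelian Gauss--Manin connection in terms of a logarithmic extension over nodal degenerations of curves. This does not decide the convergence problem, because a Laurent section may leave the extended moduli space as $t\to0$. Achinger \cite{Achinger} extended Deligne's Riemann--Hilbert correspondence to logarithmic schemes. That theory is close to our Section 4, but it concerns connections that are assumed to be regular. Here regularity in the direction of $t$ is the main thing to be proved. The local structure of formal connections in several variables was studied by Andr\'e \cite{Andre} and Kedlaya \cite{Kedlaya}, among others. Lemmas \ref{turrittin} and \ref{normalform} below are known facts from this theory, for which we include short proofs.

\subsection{Main results}
We put
$$R=\C\{t\},\qquad \wR=\C[[t]],\qquad k=R[1/t],\qquad K=\wR[1/t],$$
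and $K_e=\C((s))$ with $s^e=t$. A {\em variety} is smooth, quasi-projective and geometrically connected. A variety $X$ over $k$ defines a holomorphic family $X^*\to\{0<|t|<\varepsilon\}$. We take $\varepsilon$ so small that this is a topological fibration, and we denote its fibers by $X_t$.

A {\em vector field} on a variety over $k$ or $K$ is a derivation $\xi$ with $\xi f=f'(t)\,\xi t$ for all $f$ in the ground field. It is {\em relative} if $\xi t=0$. A {\em relative connection} is a vector bundle with a flat connection along the relative vector fields. An {\em absolute connection} is a vector bundle with a flat connection along all vector fields.

\begin{definition}
An {\em isomonodromic family} is a relative connection that has regular singularities at infinity, in the sense of \cite{Deligne}, and extends to an absolute connection. If $X$ is defined over $k$, such a family on $X$ is called {\em convergent}, and such a family on $X_K$ is called {\em formal}.
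\end{definition}

Nothing is assumed about the behavior of the extension at $t=0$.

\begin{theorem}\label{main}
Let $X$ be a variety over $k$. Every formal isomonodromic family on $X_K$ is isomorphic to the base change of a convergent isomonodromic family on $X$.
\end{theorem}

If the family is normalized at a base point, no change of gauge is needed.

\begin{corollary}\label{framed}
Let $x\in X(k)$. Let $E$ be an absolute connection on $X_K$ whose relative part has regular singularities, and let $\beta$ be a horizontal basis of $E_x$. Then the pair $(E,\beta)$ is defined over $k$.
\end{corollary}

\begin{remark}
For projective $X$, such pairs are the formal flat sections of Simpson's scheme of framed connections \cite{Simpson1}. Thus the coordinates of any formal flat section are convergent Laurent series.
\end{remark}

Theorem \ref{main} is deduced from two structural results. We call an absolute connection {\em regular} if it has at most logarithmic poles along the whole boundary of a normal crossings model, including the special fiber (see Section 3.1). We write $e^\varphi$ for the rank one connection $d+d\varphi$.

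\begin{theorem}\label{decomp}
Let $X$ be a variety over $K$, and let $E$ be an absolute connection whose relative part has regular singularities. Then for some $e\ge1$ there is a decomposition
\begin{equation}\label{dec}
E\otimes_KK_e=\bigoplus_{\varphi}e^{\varphi}\otimes E_\varphi,\qquad \varphi\in s^{-1}\C[s^{-1}],
\end{equation}
with all $E_\varphi$ regular, and this decomposition is unique. In particular, if the differential module $E_x$ is regular for one point $x\in X(K)$, then $E$ is regular.
\end{theorem}

When $X$ is a point, this is the theorem of Turrittin and Levelt. The content of Theorem \ref{decomp} is that the decomposition is global on $X$, and that the exponents $\varphi$ do not depend on the point of $X$.

\begin{theorem}\label{equiv}
Let $X$ be a variety over $k$. Base change and passage to horizontal sections give equivalences between the following categories: regular absolute connections on $X_K$, regular absolute connections on $X$, and local systems on $X^*$.
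\end{theorem}

Together, these results classify the formal flat sections.

\begin{corollary}\label{invariant}
Isomorphism classes of formal isomonodromic families on $X_K$ are in bijection with those isomorphism classes of local systems on $X_t$ that are fixed by the monodromy around $t=0$.
\end{corollary}

For the system \eqref{schl} we can also allow several parameters.

\begin{corollary}\label{schlcor}
Let $a_1,\dots,a_m$ be pairwise distinct germs of meromorphic functions at $0\in\C^d$, and let $0\ne h\in\C\{t_1,\dots,t_d\}$. Every solution $A_1,\dots,A_m$ of \eqref{schl} with entries in $\C[[t_1,\dots,t_d]][1/h]$ has its entries in $\C\{t_1,\dots,t_d\}[1/h]$.
\end{corollary}

The substitution $t=s^e$ gives the same conclusions for Puiseux series.

\subsection{Principal method}
We never write down the nonlinear equation. Instead we study the singular linear system attached to a formal solution, namely the absolute connection, on a projective model of $X$. Suppose that it has an irregular pole along the special fiber. The eigenvalues of the leading term are then algebraic functions on the components of that fiber. Since the relative connection has regular singularities, these functions have no poles, so they are constant. They split the connection, and induction on the rank leaves only Fuchsian systems. For those, formal and convergent objects agree.

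Section 2 contains preliminaries. In Section 3 we prove Theorem \ref{decomp}, and in Section 4 we prove Theorem \ref{equiv}. Section 5 completes the proofs of Theorem \ref{main} and of the corollaries.

\subsection{Concluding remark: irregular fibers}
We do not treat connections with irregular singularities on the fibers. The first Painlev\'e equation shows that Theorem \ref{main} cannot hold for all of them, and we do not determine for which irregular families it does. Bases of dimension greater than one are treated only in Corollary \ref{schlcor}.

\section{Preliminaries}

\subsection{Models and lattices}
Let $X$ be a variety of dimension $n$ over $k$ or $K$. A {\em model} of $X$ is a regular scheme $\cX$, projective and flat over $R$ or $\wR$ respectively, which contains $X$ as a dense open set and for which $D=\cX\setminus X$ is a strict normal crossings divisor. By Hironaka's theorem, models exist and any two are dominated by a third. The special fiber $Y=\{t=0\}\subset D$ is connected, by Zariski's connectedness theorem. Its components are called {\em vertical}, and the other components of $D$ are called {\em horizontal}. All closed points of $\cX$ lie on $Y$.

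At a closed point, choose parameters $x_0,\dots,x_n$ with $D=\{x_0\cdots x_l=0\}$. The sheaf $\cT$ of logarithmic vector fields has the local basis
\begin{equation}\label{basis}
\xi_j=x_j\partial_{x_j}\quad(j\le l),\qquad \xi_j=\partial_{x_j}\quad(j>l).
\end{equation}
For $\xi\in\cT$, the function $\xi t/t$ is regular. Locally there is $\xi\in\cT$ with $\xi t=t$. If $Z=\{x=0\}$ is a component of $D$, the class of $x\partial_x$ in $\cT|_Z$ does not depend on the parameters, and so it is a global section of $\cT|_Z$.

Let $E$ be a vector bundle on $X$. A {\em lattice at $Z$} is a finitely generated submodule $L_Z$ of the generic fiber of $E$, over the local ring $\cO_Z$ of $\cX$ at $Z$, that spans this fiber. Given a lattice at each component of $D$, the sections of $E$ that lie in all the $L_Z$ form a coherent reflexive sheaf $L$ on $\cX$. The same construction works on any normal compactification. Since $\cX$ is regular, $L$ is locally free outside a set of codimension at least $3$. By definition, there is an injection
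\begin{equation}\label{inject}
L/tL\hookrightarrow\bigoplus_{Z\ \mathrm{vertical}}L_Z/tL_Z .
\end{equation}

\subsection{Connections near a boundary divisor}
Let $(E,\nabla)$ be an absolute connection over $K$, and let $Z=\{x=0\}$ be a component of $D$. The completion of $\cO_Z$ is $\kappa[[x]]$, where $\kappa$ is the kernel of $\partial_x$. The other coordinate vector fields $\eta$ act on the coefficients. Put $\delta=x\partial_x$.

\begin{lemma}\label{turrittin}
Over a finite extension $\kappa'((x^{1/q}))$, the connection is a direct sum of blocks indexed by distinct elements $\varphi\in x^{-1/q}\kappa'[x^{-1/q}]$. In a suitable basis, on the block $\varphi$ one has
\begin{equation}\label{block}
\nabla_\xi=\xi+\xi(\varphi)+\Omega_\varphi(\xi),\qquad \xi\in\cT,
\end{equation}
where $\Omega_\varphi(\xi)$ is a matrix over $\cO'=\kappa'[[x^{1/q}]]$.
\end{lemma}

\begin{proof}
By the Turrittin--Levelt theorem \cite{Levelt}, there is a basis in which $\nabla_\delta=\delta+\bigoplus(\delta\varphi+C_\varphi)$. Here $C_\varphi$ is a matrix over $\kappa'$, and no two of its eigenvalues differ by a nonzero element of $q^{-1}\Z$. Write $\nabla_\eta=\eta+B$. For $\varphi\ne\psi$, the identity $[\nabla_\delta,\nabla_\eta]=0$ gives
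$$\delta B_{\varphi\psi}+\delta(\varphi-\psi)B_{\varphi\psi}+C_\varphi B_{\varphi\psi}-B_{\varphi\psi}C_\psi=0.$$
Since $\delta(\varphi-\psi)$ has a pole, $B_{\varphi\psi}=0$. The matrix $B'=B_{\varphi\varphi}-\eta\varphi$ satisfies $\delta B'+[C_\varphi,B']=\eta C_\varphi$. For $j\neq0$, its coefficient of $x^j$ is therefore killed by the invertible operator $j+\ad C_\varphi$. So $B'$ is a matrix over $\kappa'$.
\end{proof}

We call the $\varphi$ the {\em exponents} of $E$ at $Z$. Let $v$ be the valuation of $\cO'$, let $\fm'$ be its maximal ideal, and let $\Lambda$ be the $\cO'$-span of the basis in Lemma \ref{turrittin}.

\begin{lemma}\label{lattice}
Let $0\neq w\in\cO_Z$.
\begin{enumerate}
\item[(a)] If $v(w\varphi)\ge0$ for all exponents, then some lattice at $Z$ is stable under all the operators $w\nabla_\xi$, $\xi\in\cT$. Conversely, if a lattice is stable under $w\nabla_\xi$ for one $\xi\equiv\delta$ modulo $x\cT$, then $v(w\varphi)\geq0$ for all exponents.
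\item[(b)] Suppose that $v(w)>0$ and that $L_Z$ is stable under all the $w\nabla_\xi$. Then $w\nabla_\xi$ induces a linear endomorphism of $L_Z/xL_Z$. Its eigenvalues are exactly the classes modulo $\fm'$ of the elements $w\,\xi(\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If all $v(w\varphi)\geq0$, then $\Lambda$ is stable by \eqref{block}. Its intersection with the generic fiber of $E$ is a stable lattice. Conversely, suppose that $v(w\varphi)<0$ and $\xi\equiv\delta$. Then $v(w\,\xi\varphi)=v(w\varphi)$, so the powers of $w\nabla_\xi$ are unbounded on the block $\varphi$. Hence no lattice is stable.

(b) The derivation $w\xi$ maps $\fm'^j$ into $\fm'^{j+1}$. Thus $w\nabla_\xi$ acts in the same linear way on all the graded pieces of a stable $\cO'$-lattice. For $P\in\cO'[T]$, it follows that $P(w\nabla_\xi)$ is topologically nilpotent if and only if it is nilpotent on the reduction of that lattice. The first property does not depend on the lattice. So $L_Z\otimes\cO'$ and $\Lambda$ give the same set of eigenvalues, and for $\Lambda$ we read this set from \eqref{block}.
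\end{proof}

Suppose that the relative part of $E$ has regular singularities and that $Z$ is horizontal. Then some lattice at $Z$ is stable under $\nabla_\xi$ for a relative field $\xi\equiv\delta$. By Lemma \ref{lattice}(a), all exponents at $Z$ vanish, and {\em some lattice at $Z$ is stable under all of $\cT$}. This is the only way in which regular singularities enter Section 3.

\subsection{Comparison theorems}
Let $\cX$ be a model over $R$. It defines a complex manifold $\cX^{an}$, proper over a small disc. The scheme $\widehat\cX=\cX\otimes_R\wR$ is a model of $X_K$. Put $Y_N=\{t^N=0\}$, and fix a set $\Sigma\ni0$ of representatives of $\C/\Z$. We use the following results.
\begin{enumerate}
\item[(C1)] Coherent sheaves on $\cX$ are equivalent to coherent sheaves on the germ of $\cX^{an}$ along $Y$ \cite[Ch.~VIII]{Hakim}.
\item[(C2)] Coherent sheaves on a projective $\wR$-scheme are equivalent to compatible systems of coherent sheaves on the $Y_N$ \cite[\S5]{EGA}. By Serre's GAGA theorem, the latter may be taken to be analytic.
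\item[(C3)] A local system on the complement of a normal crossings divisor in a complex manifold extends to a vector bundle with a logarithmic connection. Horizontal sections of any such extension over the complement are meromorphic along the divisor \cite[Ch.~II]{Deligne}.
\end{enumerate}
A logarithmic connection is a splitting of the logarithmic Atiyah sequence, which is a sequence of coherent sheaves. Hence (C1) and (C2) apply to bundles with logarithmic connections as well.

\section{Reduction to the regular case}

In this section $X$ is a variety over $K$, and $E$ is an absolute connection of rank $r$ whose relative part has regular singularities.

\subsection{The slope}
Given a model, let $\sigma(E)$ be the least number $\sigma\ge0$ such that $\sigma v(t)+v(\varphi)\ge0$ for all exponents $\varphi$ at all vertical components. It is rational.

\begin{lemma}\label{slope}
The number $\sigma(E)$ does not depend on the model. Computed with respect to $s$, the slope of $E\otimes K_e$ is $e\,\sigma(E)$.
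\end{lemma}

\begin{proof}
Let $\sigma$ be the slope on $\cX$, and choose $e$ with $e\sigma\in\Z$. It is enough to show that $E\otimes K_e$ has slope $e\sigma$ on every model $\cX'$ that dominates $\cX$. Both assertions then follow by passing to a common $e$ and a common $\cX'$.

Let $\cN$ be the normalization of $\cX\otimes_{\wR}\C[[s]]$. The completed local field of $\cN$ at a boundary divisor is a finite extension of the one of $\cX$ below it. So \eqref{block} holds there with the same exponents. Every such divisor appears on $\cX'$, and hence the slope on $\cX'$ is at least $e\sigma$.

As in Lemma \ref{lattice}(a), we can choose lattices at the boundary divisors of $\cN$ that are stable under $s^{e\sigma}\nabla_\xi$ for $\xi\in\cT$. They define a coherent stable sheaf $L$ on $\cN$. Let $Z'$ be a vertical component of $\cX'$, and let $\xi'$ be a logarithmic field at $Z'$. In a basis \eqref{basis} near the image of $Z'$, we have $\xi'=\sum b_j\xi_j$. Each $b_j$ equals $\xi'x_j/x_j$ or $\xi'x_j$, so it lies in $\cO_{Z'}$. Therefore the $\cO_{Z'}$-span of $L$ is a lattice stable under $s^{e\sigma}\nabla_{\xi'}$. By Lemma \ref{lattice}(a), the slope on $\cX'$ is at most $e\sigma$.
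\end{proof}

We say that $E$ is {\em regular} if $\sigma(E)=0$. Whenever $\sigma=\sigma(E)$ is an integer, Section 2.2 provides a reflexive sheaf $L$ on $\cX$ that extends $E$ and satisfies
\begin{equation}\label{stable}
t^\sigma\nabla_\xi L\subset L,\qquad \xi\in\cT.
\end{equation}

\subsection{The leading term}
Assume that $\sigma\ge1$ is an integer. The operators in \eqref{stable} induce $\cO$-linear endomorphisms $\Theta_\xi$ of $L/tL$. They commute with each other and depend $\cO$-linearly on $\xi$.

\begin{proposition}\label{leading}
There is a finite set $S\subset\C$, $S\ne\{0\}$, with the following property. For every vertical component $Z$ and every local section $\xi$ of $\cT$, the eigenvalues of $\Theta_\xi$ on $L_Z/xL_Z$ are exactly the classes of $-\sigma c\,\xi t/t$, $c\in S$. Moreover, the endomorphism
\begin{equation}\label{nilp}
\prod_{c\in S}\bigl(\Theta_\xi+\sigma c\,\xi t/t\bigr)
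\end{equation}
of $L/tL$ is nilpotent.
\end{proposition}

\begin{proof}
Fix a vertical component $Z$, of multiplicity $\mu$ in $Y$. For an exponent $\varphi$ at $Z$, let $f_\varphi\in\kappa'$ be the class of $t^\sigma\varphi$ modulo $\fm'$. We have
\begin{equation}\label{leib}
t^\sigma\xi(\varphi)=\xi(t^\sigma\varphi)-\sigma\,(\xi t/t)\,t^\sigma\varphi .
\end{equation}
For $\xi=\delta$, the right-hand side reduces to $-\sigma\mu f_\varphi$. By Lemma \ref{lattice}(b), these are the eigenvalues of $\Theta_\delta$.

Let $Z^0\subset Z$ be the set where $L$ is locally free. Its complement has codimension at least $2$ in $Z$. Since $\delta$ is a global section of $\cT|_Z$, the operator $\Theta_\delta$ is an endomorphism of the vector bundle $L|_{Z^0}$. This includes the points where $Z$ meets other components of $D$. The coefficients of its characteristic polynomial are thus regular on $Z^0$. They extend to the smooth connected projective variety $Z$, and so they are constant. Hence {\em all the $f_\varphi$ are complex numbers}. Let $S_Z$ be the set of these numbers.

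Now $t^\sigma\varphi\in f_\varphi+\fm'$, and logarithmic fields preserve $\fm'$. So $\xi(t^\sigma\varphi)\in\fm'$ for every $\xi\in\cT$. By \eqref{leib} and Lemma \ref{lattice}(b), the eigenvalues of $\Theta_\xi$ at $Z$ are the classes of $-\sigma c\,\xi t/t$, $c\in S_Z$.

Suppose that two vertical components $Z_1,Z_2$ meet. Their intersection has codimension $2$ in $\cX$, so it contains a closed point $y$ at which $L$ is locally free. Choose $\xi$ near $y$ with $\xi t=t$. On $Z_i$, the characteristic polynomial of $\Theta_\xi$ is constant, and its set of roots is $-\sigma S_{Z_i}$. Evaluating at $y$ gives $S_{Z_1}=S_{Z_2}$. Since $Y$ is connected, all the $S_Z$ equal one set $S$. It is not $\{0\}$, by the minimality of $\sigma$.

Finally, \eqref{nilp} is nilpotent on each $L_Z/xL_Z$, and hence on each $L_Z/tL_Z$. By \eqref{inject}, it is nilpotent on $L/tL$.
\end{proof}

\begin{proposition}\label{split}
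The absolute connection $E$ is a direct sum of nonzero absolute connections $E_c$, $c\in S$.
\end{proposition}

\begin{proof}
Fix $N\ge1$ and put $L_N=L/t^NL$. Locally choose $\xi_*\in\cT$ with $\xi_*t=t$, and let $P=t^\sigma\nabla_{\xi_*}$. This is a $\C$-linear operator on $L_N$. It acts on each $t^jL/t^{j+1}L$ as $\Theta_{\xi_*}$ acts on $L/tL$. By Proposition \ref{leading}, $\prod_c(P+\sigma c)$ is nilpotent on $L_N$. Thus
$$L_N=\bigoplus_{c\in S}L_{N,c},$$
where $L_{N,c}$ is the generalized eigenspace of $P$ for the eigenvalue $-\sigma c$. Each summand is nonzero.

For $f\in\cO$ and $\xi\in\cT$ we have
$$[P,f]=t^\sigma\xi_*f,\qquad [P,t^\sigma\nabla_\xi]=t^{\sigma}\cdot t^\sigma\nabla_{\xi'},$$
where $\xi'=[\xi_*,\xi]+\sigma\xi-\sigma(\xi t/t)\xi_*\in\cT$. So each application of $\ad P$ to $f$ or to $t^\sigma\nabla_\xi$ produces a further factor $t^\sigma$. These operators are therefore killed on $L_N$ by a power of $\ad P$, and they preserve the generalized eigenspaces of $P$. Hence each $L_{N,c}$ is an $\cO$-submodule stable under all the $t^\sigma\nabla_\xi$.

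Let $\tilde\xi_*$ be another choice, with corresponding operator $\tilde P$. The field $\tilde\xi_*-\xi_*$ kills $t$, so $\Theta_{\tilde\xi_*}-\Theta_{\xi_*}$ is nilpotent by \eqref{nilp}. It also commutes with $\Theta_{\xi_*}$. Thus $\tilde P+\sigma c$ is nilpotent on $L_{N,c}/tL_{N,c}$, and hence on $L_{N,c}$. So the decomposition does not depend on $\xi_*$, and it is defined globally.

The decompositions are compatible as $N$ varies. By (C2), their projectors come from projectors $\pr_c$ of $L$. For $c\ne c'$, the map $\pr_{c'}\circ\,t^\sigma\nabla_\xi\circ\pr_c$ is $\cO$-linear and vanishes modulo every power of $t$. It is therefore zero. The images of the $\pr_c$ restrict on $X$ to the required connections.
\end{proof}

\subsection{The global decomposition}
We now compare $E$ with its restriction to a point.

\begin{lemma}\label{point}
Let $x\in X(K)$.
\begin{enumerate}
\item[(a)] If $E$ is regular, then so is $E_x$.
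\item[(b)] If $\sigma(E)$ is a positive integer and $\det E_x$ is regular, then $S$ has at least two elements.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $x$ extends to a section $\iota\colon\Spec\wR\to\cX$. Take a basis \eqref{basis} at the closed point of this section, and put $g_j=\iota^*x_j$. For $j\le l$ we have $g_j\ne0$, and we let $b_j=tg_j'/g_j$. For $j>l$ we let $b_j=tg_j'$. All the $b_j$ lie in $\wR$. So $\xi=\sum b_j\xi_j$ is a logarithmic field, and it restricts to $t\,d/dt$ along $\iota$.

By \eqref{stable}, the image $M$ of $\iota^*L$ in $E_x$ is a lattice stable under $t^\sigma\nabla_{t\,d/dt}$. For $\sigma=0$ this proves (a).

Suppose that $\sigma\ge1$ and $S=\{c\}$, so that $c\ne0$. By \eqref{nilp}, the operator $t^\sigma\nabla_{t\,d/dt}+\sigma c$ is nilpotent on $M/tM$. Then $\nabla_{t\,d/dt}$ acts on a generator of $\det M$ by $-r\sigma c\,t^{-\sigma}(1+O(t))$. So $\det E_x$ is irregular, and this proves (b).
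\end{proof}

\begin{proof}[Proof of Theorem \ref{decomp}]
We argue by induction on $r$, and we allow finite extensions of $K$. We may assume that there is a point $x\in X(K)$. After twisting $E$ by some $e^\varphi$, we may assume that $\det E_x$ is regular.

If $\sigma(E)=0$, we are done. Otherwise, by Lemma \ref{slope}, we may assume that $\sigma(E)$ is a positive integer. By Lemma \ref{point}(b) and Proposition \ref{split}, $E$ is then a direct sum of at least two nonzero connections. In particular, this case does not occur for $r=1$. The relative parts of the summands have regular singularities, so induction gives \eqref{dec}.

By Lemma \ref{point}(a), the restriction of \eqref{dec} to any closed point of $X$ is the Turrittin--Levelt decomposition there. The latter is unique, so \eqref{dec} is unique. If $E_x$ is regular for some $x$, only $\varphi=0$ can occur, and $E$ is regular.
\end{proof}

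\begin{corollary}\label{regext}
Every isomonodromic family over $K$ extends to a regular absolute connection.
\end{corollary}

\begin{proof}
Take any extension $\nabla$, and let $\pr_\varphi$ be the projectors of \eqref{dec}. By uniqueness, the endomorphism
$$\Phi=\sum_\varphi t\,\frac{d\varphi}{dt}\,\pr_\varphi$$
is invariant under the Galois group of $K_e/K$. So it is defined over $K$. The connection $\nabla-\Phi\,dt/t$ has the same relative part as $\nabla$, and over $K_e$ it becomes $\bigoplus E_\varphi$. It is therefore flat and, by Lemma \ref{slope}, regular.
\end{proof}

\section{The regular case}

In this section $X$ is a variety over $k$, with a model $\cX$ over $R$. An absolute connection on $X$ is called {\em regular} if it extends to a vector bundle on $\cX$ with a logarithmic connection. Its base change to $K$ is then regular in the sense of Section 3.1.

\subsection{Two local lemmas}
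Let $x=(x_0,\dots,x_n)$, and let $\mathcal E=\sum x_j\partial_{x_j}$ be the Euler field.

\begin{lemma}\label{euler}
Let $U$ be a polydisc centered at $0$, let $B$ be a holomorphic matrix on $U$, and let $I\subset\C[[x]]$ be a monomial ideal, possibly zero. If a formal vector $g$ satisfies $\mathcal Eg+Bg\equiv0$ modulo $I$, then $g$ is congruent modulo $I$ to a vector that is holomorphic on $U$.
\end{lemma}

\begin{proof}
Delete from $g$ all monomials that lie in $I$. For $\rho$ smaller than the polyradius of $U$, put $\|\sum u_\alpha x^\alpha\|=\sum|u_\alpha|\rho^\alpha$. Then $b=\|B\|<\infty$. Deleting monomials does not increase the norm, so the homogeneous parts of $g$ satisfy
$$j\,\|g_j\|\le\sum_{i=0}^j\|B_i\|\,\|g_{j-i}\|.$$
Hence $\sum_{2b<j\le J}\|g_j\|\le\frac12\sum_{j\le J}\|g_j\|$ for every $J$, and so $\|g\|<\infty$.
\end{proof}

\begin{lemma}\label{normalform}
Let $M$ be a finitely generated reflexive $\C[[x]]$-module with a flat logarithmic connection along $\pi=x_0\cdots x_n$. Suppose that the eigenvalues of its residues at the generic points of the hyperplanes $\{x_j=0\}$ lie in $\Sigma$. Then $M$ is free, and in a suitable basis
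\begin{equation}\label{model}
\nabla=d+\sum_jC_j\,\frac{dx_j}{x_j}
\end{equation}
with constant commuting matrices $C_j$.
\end{lemma}

\begin{proof}
Let $\fm$ be the maximal ideal. The commuting operators $\nabla_{x_j\partial_{x_j}}$ act on each $M/\fm^NM$. Let $\Gamma$ be their joint spectrum on $M/\fm M$. Their joint spectrum on $\fm^NM/\fm^{N+1}M$ lies in $\Gamma+\{\alpha\in\Z_{\ge0}^{n+1}:|\alpha|=N\}$. So for fixed $\lambda$ the generalized eigenspaces $(M/\fm^NM)_\lambda$ stabilize. They define a finite-dimensional invariant subspace $M_\lambda\subset M$, together with a projection of $M$ onto it. By Nakayama's lemma, the $M_\lambda$ with $\lambda\in\Gamma$ generate $M$.

Choose $\alpha(\lambda)\in\Z^{n+1}$ with $\lambda+\alpha(\lambda)\in\Sigma^{n+1}$, and put
$$V=\sum_{\lambda\in\Gamma}x^{\alpha(\lambda)}M_\lambda\subset M[1/\pi].$$
This is a finite-dimensional invariant space with joint spectrum in $\Sigma^{n+1}$, and it generates $M[1/\pi]$.

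The map $\C[[x]]\otimes V\to M[1/\pi]$ commutes with the spectral projections. Each generalized eigenspace of its source has the form $x^\alpha\otimes V_\nu$ for a single pair $(\alpha,\nu)$, and the map is injective on it. So the map is injective.

Thus $M$ and $\C[[x]]\otimes V$ are reflexive logarithmic submodules of $M[1/\pi]$ that agree after inverting $\pi$. Over a discrete valuation ring, a logarithmic lattice whose residue has eigenvalues in $\Sigma$ is unique \cite[II.5]{Deligne}. The two modules therefore agree in codimension one, and hence they are equal.
\end{proof}

\subsection{Descent to convergent series}
Let $\widehat\cO=\varprojlim\cO_{Y_N}^{an}$, a sheaf on $Y$. At each $p\in Y$ we use holomorphic coordinates in which $D$ is a union of coordinate hyperplanes and $t$ is a monomial. In these coordinates $\mathcal E$ is logarithmic. For a polydisc $U$ centered at $p$, the sections of $\cO^{an}_{Y_N}$ over $U$ form the ring $\cO(U)/(t^N)$, which injects into $\C[[x]]/(t^N)$. So a section of $\widehat\cO$ over $U\cap Y$ is determined by its Taylor series at $p$.

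Lemma \ref{euler} with $I=0$ now has the following consequence.

\smallskip
\noindent$(*)$ {\em If $F$ is a holomorphic bundle with a logarithmic connection on an open subset of $\cX^{an}$, then every local horizontal section of $F\otimes\widehat\cO$ is holomorphic near $Y$.}
\smallskip

\begin{proof}[Proof of Theorem \ref{equiv}]
By (C1) and (C3), regular absolute connections on $X$ are equivalent to local systems on $X^*$. It remains to study base change.

\smallskip
\noindent{\bf Step I: full faithfulness.} Passing to the connection $\Hom$, it is enough to treat horizontal sections. Let $F$ be a logarithmic extension to $\cX$ of a regular connection. A horizontal section over $X_K$ is a section of $F(jD)\otimes\wR$ for some $j$, and $F(jD)$ again has a logarithmic connection. By $(*)$, the section is holomorphic near $Y$. By (C1) and (C2), it is defined over $R$.

\smallskip
\noindent{\bf Step II: a locally free extension.} Let $E$ be a regular connection on $X_K$. At each boundary component $Z$ of $\widehat\cX$, choose a lattice $L_Z$ stable under $\cT$. By flatness, the residue on $L_Z/xL_Z$ commutes with the tangential derivatives. So its eigenvalues lie in $\C$, and its generalized eigenspaces are stable.

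We now apply the usual shearing transformations. Replacing $L_Z$ by the preimage of the sum of all generalized eigenspaces but one raises the remaining eigenvalue by $1$. Replacing $L_Z$ by $x^{-1}L_Z$ lowers all eigenvalues by $1$. We can thus arrange that all eigenvalues lie in $\Sigma$.

Let $L$ be the resulting reflexive sheaf. Lemma \ref{normalform} applies to its completion at each $p\in Y$, since the residue is zero along coordinate hyperplanes not contained in $D$. Hence $L$ is locally free, and at $p$ it is formally isomorphic to a connection $F_p$ of the form \eqref{model}. The matrices $C_j$ are the residues, so $F_p$ has poles only on $D$.

\smallskip
\noindent{\bf Step III: gluing.} Choose a frame of $L$ on a Zariski neighborhood of $p$, and a polydisc $U_p$ such that $U_p\cap Y$ lies in this neighborhood. Modulo any power of $t$, the matrix $B$ of $\nabla_{\mathcal E}$ in this frame is represented by a holomorphic matrix on $U_p$. The formal isomorphism $g_p$ from $F_p$ to $L$ satisfies
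$$\mathcal Eg_p+Bg_p-g_p\sum_jC_j=0.$$
Apply Lemma \ref{euler} with $I=(t^N)$ for every $N$. It shows that the entries of $g_p$ are sections of $\widehat\cO$ over $U_p\cap Y$. These sections are determined by their Taylor series, so $g_p$ is horizontal there. After shrinking $U_p$, it is also invertible.

On overlaps, $g_p^{-1}g_{p'}$ is a horizontal section of $\Hom(F_{p'},F_p)\otimes\widehat\cO$. By $(*)$, it is holomorphic near $Y$. So the $F_p$ glue to a holomorphic bundle $F$ with a logarithmic connection on the germ of $\cX^{an}$ along $Y$, and the $g_p$ identify the completions of $F$ and $L$. By (C1), $F$ comes from $\cX$. By (C2), $F\otimes\wR\cong L$ as bundles with connection. Thus $E$ is the base change of the regular connection $F|_X$.
\end{proof}

\section{Solution of the convergence problem}

\subsection{General families}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{regext}, a formal isomonodromic family is the relative part of a regular absolute connection on $X_K$. By Theorem \ref{equiv}, this connection is the base change of a regular absolute connection on $X$. The relative part of the latter is the required convergent family.
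\end{proof}

\begin{proof}[Proof of Corollary \ref{framed}]
The module $E_x$ is trivial, so $E$ is regular by Theorem \ref{decomp}. By Theorem \ref{equiv}, $E=F\otimes_kK$ for a regular connection $F$ on $X$. The vectors of $\beta$ are formal horizontal sections of the regular differential module $F_x$. They converge by Lemma \ref{euler}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{invariant}]
We have $\pi_1(X^*)=\pi_1(X_t)\rtimes\Z$. So a local system on $X_t$ extends to $X^*$ exactly when its class is fixed by the monodromy. By Corollary \ref{regext} and Theorem \ref{equiv}, it remains to prove the following for regular connections $F_1,F_2$ on $X$ of equal rank: their relative parts are isomorphic over $K$ if and only if their local systems on $X_t$ are isomorphic.

Relative horizontal sections of $\Hom(F_1,F_2)$ have poles of bounded order along the horizontal boundary. The bound depends only on the eigenvalues of the residues, which are constant. Hence the space $W$ of these sections is the kernel of a linear map between finite-dimensional $k$-vector spaces. Its formation commutes with base change to $K$, and with specialization at all small $t\neq0$. By (C3), the specialization is the space of morphisms between the two local systems on $X_t$.

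A horizontal morphism is an isomorphism exactly when its determinant is not identically zero. So both conditions say that the determinant is a nonzero polynomial map on $W$.
\end{proof}

\subsection{The Schlesinger system}
Here we have to prove convergence in the given frame.

\begin{proof}[Proof of Corollary \ref{schlcor}]
First let $d=1$. On $X=\mathbb A^1_k\setminus\{a_1,\dots,a_m\}$, with coordinate $z$, consider the trivial bundle $E$ over $K$ with the connection
$$\nabla=d-\sum_iA_i\,d\log(z-a_i).$$
The system \eqref{schl} says that this absolute connection is flat. Its relative part is Fuchsian.

\smallskip
\noindent{\bf Step I: regularity.} By \eqref{schl}, the matrix $\sum A_i$ is constant. At the point $z=t^{-N}$, the operator $\nabla_{t\,d/dt}$ has the matrix
$$N\sum_iA_i-\sum_iA_i\,t\frac d{dt}\log(1-t^Na_i).$$
For large $N$, its entries lie in $\wR$. By Theorem \ref{decomp}, $E$ is regular. By Theorem \ref{equiv}, it is the base change of $F|_X$, where $F$ is a bundle with a logarithmic connection on a model $\cX$.

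\smallskip
\noindent{\bf Step II: descent of the bundle on $\PP^1$.} Let $\overline E$ be the trivial bundle on $\PP^1_K$ that extends $E$. Let $H\subset\cX$ be the closure of one of the points $a_1,\dots,a_m,\infty$. At this point $\overline E$ is stable under logarithmic vector fields. For large $j$ it lies between the base changes of $F(-jH)$ and $F(jH)$.

Put $W=\bigl(F(jH)/F(-jH)\bigr)\otimes_Rk$. Near the closed point of $H$, choose $\xi\in\cT$ with $\xi t=t$. Then $(W,\nabla_\xi)$ is a differential module over $k$. It is regular, because the finite $R$-module $F(jH)/F(-jH)$ is stable under $\nabla_\xi$. The bundle $\overline E$ defines a differential submodule of $W\otimes_kK$, which is again regular. By Theorem \ref{equiv} for a point, this submodule is defined over $k$.

Doing this for each $H$, we obtain a bundle $\overline F$ on $\PP^1_k$, extending $F|_X$, with $\overline F\otimes_kK=\overline E$.

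\smallskip
\noindent{\bf Step III: descent of the frame.} The evaluation map $H^0(\PP^1_k,\overline F)\to\overline F_\infty$ is an isomorphism, since it becomes one over $K$. The field $t\partial_t$, taken at fixed $z$, is tangent to $\{z=\infty\}$ and makes $\overline F_\infty$ a differential module over $k$. In the standard frame of $\overline E$, the matrix of $\nabla_{t\partial_t}$ is $\sum_i ta_i'A_i/(z-a_i)$, which vanishes at infinity.

So the standard frame gives a horizontal basis of $\overline F_\infty\otimes K$. In particular $\overline F_\infty$ is regular, and this basis converges. It follows that the standard frame lies in $H^0(\PP^1_k,\overline F)$. The $A_i$ are, up to sign, the residues of $\nabla$ in this frame. Hence their entries lie in $k$.

\smallskip
\noindent{\bf Step IV: several parameters.} Choose $N$ such that all entries of the $h^NA_i$ are formal power series. Let $\sum_jP_j$ be the homogeneous expansion of one of them. For $u$ in a nonempty open subset of $\C^d$, the restrictions of the $a_i$ to the line $t\mapsto tu$ are defined and pairwise distinct, and the restriction of $h$ is nonzero. For these $u$, the series $\sum_jP_j(u)t^j$ converges, by the case $d=1$.

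We conclude by a classical argument (compare \cite{AM}). By Baire's theorem, there are a ball and a constant $C$ such that $|P_j|\le C^{j+1}$ on this ball for all $j$. By the Bernstein--Walsh inequality, the same estimate holds on the unit ball with a larger constant. Hence $\sum_jP_j$ converges near $0$.
\end{proof}

\end{document}
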